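\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}

\setlist{itemsep=1pt,parsep=0pt,topsep=2pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\thr}{\mathrm{Thr}_2}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Simple Tester for Configuration Stability\\ under the Two-Dimensional Threshold-2 Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nakar and Ron proved that stability of a configuration on the two-dimensional torus under the Threshold-2 rule can be tested with one-sided error and $O(1/\eps^2)$ queries. We give a short, self-contained proof of their theorem that uses no characterization of the stable configurations. The tester repeats one basic test, which reads the radius-3 neighborhoods of four random cells. It is non-adaptive and works on tori of all sizes.
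\end{abstract}

\section{Introduction}

Threshold rules are among the most basic cellular automata: a cell becomes active when it sees enough active cells around it. A \emph{configuration} on the $m\times n$ torus is a function $\sigma:\Z_m\times\Z_n\to\{0,1\}$, and a cell $\ell$ is \emph{active} if $\sigma(\ell)=1$. Write $\Gamma((i,j))=\{(i\pm1,j),(i,j\pm1)\}$. The Threshold-2 rule maps $\sigma$ to the configuration $\thr(\sigma)$ in which $\ell$ is active exactly when $\Gamma(\ell)\cup\{\ell\}$ contains two or more active cells of $\sigma$. Every orbit of this map ends in a cycle of length one or two~\cite{GO81}. The configurations on these cycles, namely those with $\thr(\thr(\sigma))=\sigma$, are called \emph{stable}.

A configuration is \emph{$\eps$-far from being stable} if it differs from every stable configuration in more than $\eps mn$ cells. A \emph{one-sided error testing algorithm} receives $m$, $n$, a parameter $\eps\in(0,1]$, and query access to $\sigma$. It must always accept a stable $\sigma$, and it must reject with probability at least $2/3$ when $\sigma$ is $\eps$-far from being stable.

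Nakar and Ron~\cite{NR25} found such an algorithm whose query complexity does not depend on $m$ and $n$. They first characterize the stable configurations as arrangements of monochromatic and chessboard rectangles. Their tester adaptively traces the rectangle around a sampled cell and checks its perimeter and interior. Their analysis repairs these rectangles, with a separate case analysis for rectangles that meet a chessboard row wrapping around the torus. We show that these three ingredients can all be dispensed with.

\subsection{Our results}

We reprove the main theorem of~\cite{NR25}.

\begin{theorem}\label{thm:main}
For all $m,n\ge1$, stability under the Threshold-2 rule on $\Z_m\times\Z_n$ has a one-sided error testing algorithm that makes $O(1/\eps^2)$ queries. Moreover, the algorithm is non-adaptive.
\end{theorem}

The theorem follows by repeating a test that does not depend on $\eps$, that is, a proximity-oblivious test in the sense of~\cite{GR11}.

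\begin{proposition}\label{prop:basic}
There is a non-adaptive test with at most $100$ queries that always accepts stable configurations and that, for every $\eps\in(0,1]$, rejects each configuration that is $\eps$-far from being stable with probability greater than $\eps^2/10^6$.
\end{proposition}

We have not optimized the constants. The running time is linear in the number of queries, when operations on coordinates have unit cost.

\subsection{An overview of the testing algorithm and its analysis}

We regard $\sigma$ and $\thr(\sigma)$ together as one set $A$ of vertices in a two-layer graph. Stability then says that a vertex belongs to $A$ if and only if it has at least two neighbors in $A$. We call a vertex that violates this condition a \emph{defect}. Away from defects, each vertex of $A$ either lies on a 4-cycle in $A$ or looks like part of a straight line. Monochromatic rectangles and thick chessboard rectangles are both of the first kind, so we never have to tell them apart. Vertices of the second kind are called \emph{wire vertices}, and they correspond to the wraparound chessboard rows and columns of~\cite{NR25}. The test looks for a defect, a broken wire, or two perpendicular wires.

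\smallskip\noindent\textbf{Erasing the defects.}
Suppose that the test rarely rejects. We erase two adjacent columns out of every $k$, and through each defect we erase a horizontal bar that reaches the erased columns. Afterwards, no vertex outside the set has two neighbors in it. A defect costs only $O(k)$ cells, as opposed to the $k^2$ cells of a whole block. With $k=\Theta(1/\eps)$ we can therefore afford a density of defects of order $\eps^2$, which random sampling detects within the query budget.

\smallskip\noindent\textbf{Restoring stability.}
We put back the lines that consist mostly of wire vertices, and then discard vertices with fewer than two neighbors until none is left. There is no need to follow this process, because it never discards a vertex on a cycle.

\subsection{Related Work}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of~\cite{NR25}, and we keep several of its ideas. Our two checks on wires are versions of its wraparound violating pairs. Our erased columns are one direction of its rectangulation. The plan of analyzing the tester through a stabilization algorithm also comes from there. We use none of its statements.\footnote{In the arXiv text of~\cite{NR25}, the sufficiency direction of the Threshold-2 characterization needs an additional condition on the phases of nearby chessboards. On a large torus, the configuration with active cells $(0,1),(1,0),(2,3),(3,2)$ consists of two $2\times2$ chessboard components at distance $2$, which the characterization allows. Yet the cell $(1,2)$ is active two steps later. This does not affect the proof given here.}

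The other tools are classical. Passing to two copies of a network is a standard way to study parallel threshold dynamics~\cite{BG88,Bru90}. Sets in which no outside vertex has two neighbors are the closed sets of two-neighbor bootstrap percolation, whose connection with well-separated rectangles is well known~\cite{AL88,Hol03}. Drawing a segment through each defect is reminiscent of trapezoidal decompositions in computational geometry~\cite{BCKO08}.

Stability is defined by forbidden local patterns. Ben-Eliezer~\cite{BE19} gave a tester for all such properties of arrays, but in two dimensions its query complexity grows linearly with the side length. Earlier structural results on the Threshold-2 rule appear in~\cite[Chapter~4]{GM90}.

\section{Testing configuration stability under the Threshold-2 rule}

\subsection{The two-layer graph}

Let $G=\Z_m\times\Z_n\times\Z_2$ and $N=|G|=2mn$. We say that the vertex $(i,j,b)$ lies in \emph{layer} $b$, \emph{over} the cell $(i,j)$. Put
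\[
h=(0,1,1),\qquad v=(1,0,1),\qquad t=(0,0,1),\qquad S=\{h,-h,v,-v,t\}.
\]
We turn $G$ into a graph by joining $x$ to $x+s$ for every $s\in S$. (If $m\le2$ or $n\le2$, some elements of $S$ coincide. The proofs allow for this.) The neighbors of a vertex over $\ell$ are thus the vertices of the other layer over $\Gamma(\ell)\cup\{\ell\}$. Distances between vertices are graph distances. For $X\subseteq G$, define
\[
\Phi(X)=\{x\in G : x\text{ has at least two neighbors in }X\}.
\]
The map $\Phi$ is monotone with respect to inclusion. We identify each layer of a set with its indicator configuration. If $X$ has layers $(\tau_0,\tau_1)$, then $\Phi(X)$ has layers $(\thr(\tau_1),\thr(\tau_0))$.

From now on, $\sigma$ is the input configuration and $A\subseteq G$ is the set with layers $(\sigma,\thr(\sigma))$. The previous paragraph gives the following.

\begin{observation}\label{obs:fixed}
If $\sigma$ is stable, then $\Phi(A)=A$. If a set $X\subseteq G$ satisfies $\Phi(X)=X$, then layer $0$ of $X$ is a stable configuration.
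\end{observation}

\subsection{Defects and wires}

\begin{definition}[defect]
A \textsf{defect} is a vertex of the symmetric difference $A\sd\Phi(A)$.
\end{definition}

\begin{definition}[wire vertex]
A vertex $x\in A$ is a \textsf{horizontal wire vertex} if it has exactly two neighbors in $\Phi(A)$, and these are $x+h$ and $x-h$. \textsf{Vertical wire vertices} are defined with $v$ in place of $h$. We denote these two sets of vertices by $H$ and $V$, respectively.
\end{definition}

Note that $H\neq\emptyset$ implies $h\ne-h$, that is, $n\ge3$.

\begin{definition}[line]
The \textsf{horizontal line} through $x$ is $\{x+jh: j\in\Z\}$, and the \textsf{vertical line} through $x$ is $\{x+iv: i\in\Z\}$.
\end{definition}

The horizontal lines partition $G$, and each of them has a vertex over every cell of its row. The same holds for vertical lines and columns.

\subsection{The testing algorithm}

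\begin{framed}
\begin{alg}[The basic test]\label{alg:test}
Choose $x,y\in G$ independently and uniformly. Choose $x'$ uniformly on the horizontal line through $x$, and $x''$ uniformly on the vertical line through $x$. \textsf{Reject} if any of the following holds, and otherwise \textsf{accept}.
\begin{enumerate}[label=(\alph*)]
\item The vertex $x$ is a defect.
\item Exactly one of $x,x'$ is in $H$, or exactly one of $x,x''$ is in $V$.
\item One of $x,y$ is in $H$ and the other is in $V$.
\end{enumerate}
\end{alg}
\end{framed}

Whether a vertex over $\ell$ belongs to $A$, $\Phi(A)$, $H$ or $V$ is determined by the values of $\sigma$ within Manhattan distance $3$ of $\ell$. There are at most $25$ such cells, so $100$ non-adaptive queries suffice.

\subsection{The stabilization algorithm}

The next procedure appears only in the analysis. It turns $\sigma$ into a stable configuration, and its parameter is an integer $k\ge3$.

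\begin{framed}
\begin{alg}[Stabilization]\label{alg:stab}\leavevmode
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Let $L$ be the union of the horizontal lines that have more than half of their vertices in $H$. Call a vertex \emph{bad} if it belongs to
\[
B=(A\sd\Phi(A))\cup(H\sd L).
\]
\item For each integer $a$ with $0\le a<\lfloor n/k\rfloor$, erase the columns $ak$ and $ak+1$. We call such a pair of columns a \emph{wall}. The other columns form maximal cyclic intervals, called \emph{strips}, each with fewer than $2k$ columns. (If $n<k$, then $\Z_n$ is the only strip.)
\item For each bad vertex, say over $(i,j)$, and each strip $J$ that meets $\{j-2,\dots,j+2\}$, erase the \emph{bar} $\{i-2,\dots,i+2\}\times J$.
\item Let $D$ be the set of vertices, in both layers, over the erased cells, and put
\[
C=(A\setminus D)\cup L .
\]
Let $X$ be the union of all sets $U\subseteq C$ with $U\subseteq\Phi(U)$, that is, the 2-core of $C$. Output layer $0$ of $X$.
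\end{enumerate}
\end{alg}
\end{framed}

\subsection{Auxiliary claims and observations}

\begin{claim}\label{clm:square}
Let $x\in A$, and suppose that there is no defect within distance $2$ of $x$. Then $x\in H\cup V$, or $x$ lies on a 4-cycle contained in $A$.
\end{claim}

\begin{proof}
The sets $A$ and $\Phi(A)$ agree within distance $2$ of $x$. In particular, $S_x=\{s\in S: x+s\in A\}$ has at least two elements. Suppose that $S_x$ contains distinct $s,s'$ with $s+s'\ne0$. Then $x+s+s'$ has two neighbors in $A$, so it is in $A$, and $x,\ x+s,\ x+s+s',\ x+s'$ is a 4-cycle in $A$. Otherwise $S_x=\{s,-s\}$ with $s\ne-s$. Since $t=-t$, this pair is $\{h,-h\}$ or $\{v,-v\}$, and so $x\in H\cup V$.
\end{proof}

\begin{claim}\label{clm:erased}
The set $D$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every vertex within distance $2$ of a bad vertex is in $D$.
\item Every vertex of $D$ has at most one neighbor outside $D$.
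\item At most $2mn/k+20k|B|$ cells are erased.
\end{enumerate}
\end{claim}

\begin{proof}
For (i), each cell of the $5\times5$ square centered at the cell of a bad vertex lies in a wall or in one of that vertex's bars.

For (ii), if $x$ is over a wall, then $D$ contains $x+t$, both of $x\pm v$, and at least one of $x\pm h$. If $x$ is over a bar, then $D$ contains $x+t$ and at least one of $x\pm v$. It also contains both of $x\pm h$, because a bar ends only at a wall.

For (iii), the walls have at most $2mn/k$ cells. Five consecutive columns meet at most two strips, so each bad vertex gives at most two bars, of at most $10k$ cells each.
\end{proof}

\subsection{Correctness of the stabilization algorithm}

\begin{claim}\label{clm:stable}
The output of Algorithm~\ref{alg:stab} is stable.
\end{claim}

\begin{proof}
We first show that $\Phi(C)\subseteq C$. Let $x$ have two distinct neighbors $y,z\in C$.

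Suppose that neither is in $L$, so that $y,z\in A\setminus D$. By Claim~\ref{clm:erased}(ii), $x\notin D$, and so $x$ is not a defect by Claim~\ref{clm:erased}(i). As $x\in\Phi(A)$, we get $x\in A\setminus D\subseteq C$.

Now suppose that $z\in L$. We claim that there is an integer $j$ with
\begin{equation}\label{eq:shift}
z+jh\in H\qquad\text{and}\qquad y+jh\in A .
\end{equation}
If $y\notin L$, then $y\in A\setminus D$. The vertex $z$ is within distance $2$ of $y$, so it is not bad, by Claim~\ref{clm:erased}(i). Hence $z\in H$, and $j=0$ works. If $y\in L$, choose $j$ uniformly modulo the order of $h$. Each of the events $z+jh\in H$ and $y+jh\in H$ has probability greater than $1/2$, so both occur for some $j$. Since $H\subseteq A$, this proves~\eqref{eq:shift}.

The two vertices in~\eqref{eq:shift} are distinct neighbors of $x+jh$ in $A$, so $x+jh\in\Phi(A)$. But the only neighbors of $z+jh\in H$ in $\Phi(A)$ are $z+jh\pm h$. Therefore $x=z\pm h\in L\subseteq C$.

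It remains to consider $X$. By the monotonicity of $\Phi$, we have $X\subseteq\Phi(X)$. Consequently the set $U=\Phi(X)$ satisfies $U\subseteq\Phi(U)$, and also $U\subseteq\Phi(C)\subseteq C$. By the definition of $X$, this gives $U\subseteq X$. Thus $\Phi(X)=X$, and Observation~\ref{obs:fixed} applies.
\end{proof}

\begin{claim}\label{clm:cost}
The output of Algorithm~\ref{alg:stab} differs from $\sigma$ in at most $26mn/k+260k|B|+|V|$ cells.
\end{claim}

\begin{proof}
The set $X$ contains every 4-cycle in $C$. It also contains $L$, since each $z\in L$ has the two distinct neighbors $z\pm h$ in $L$.

Let $x\notin V$ be a vertex with no vertex of $D$ within distance $2$. By Claim~\ref{clm:erased}(i), there is no bad vertex within distance $2$ of $x$. In particular, $x\in H$ if and only if $x\in L$. We show that $A$ and $X$ agree at $x$. If $x\in X$, then $x\in A$ or $x\in L$, and in the latter case $x\in H\subseteq A$. If $x\in A$, then Claim~\ref{clm:square} leaves two possibilities. Either $x\in H$, and then $x\in L\subseteq X$, or $x$ lies on a 4-cycle in $A$. Such a cycle avoids $D$, so it is contained in $C$ and hence in $X$.

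Every modified cell therefore has a vertex of $V$ over it, or is within Manhattan distance $2$ of an erased cell. A ball of radius $2$ has at most $13$ cells, so the bound follows from Claim~\ref{clm:erased}(iii).
\end{proof}

\subsection{Correctness of the testing algorithm}

\begin{lemma}\label{lem:complete}
If $\sigma$ is stable, then Algorithm~\ref{alg:test} always accepts.
\end{lemma}

\begin{proof}
We have $\Phi(A)=A$, so (a) never holds.

Let $x\in H$, so that $x+h\in A$. Suppose that $x+h+s\in A$ for some $s\in S\setminus\{-h\}$. Then $x+s$ has the two distinct neighbors $x$ and $x+h+s$ in $A$. Hence $x+s\in\Phi(A)$, which forces $s=h$. So the only possible neighbors of $x+h$ in $A$ are $x$ and $x+2h$. As $x+h$ has at least two neighbors in $A$, it belongs to $H$. It follows that $H$ is a union of horizontal lines. Likewise $V$ is a union of vertical lines, and (b) never holds.

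Suppose that $H$ and $V$ are both nonempty. A row and a column always meet, so there are $x\in H$ and $y\in V$ over the same cell. Then $y=x$ or $y=x+t$. Accordingly, $x+v$ or $x+t$ is a neighbor of $x$ in $A$, and this neighbor is in the column of $x$. But the only neighbors of $x$ in $A$ are $x\pm h$, which are in other columns because $n\ge3$. This contradiction shows that (c) never holds.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\sigma$ is $\eps$-far from being stable, then Algorithm~\ref{alg:test} rejects with probability greater than $\eps^2/10^6$.
\end{lemma}

\begin{proof}
Let $p$ be the rejection probability, and suppose that $p\le\eps^2/10^6$. The rule and the test are symmetric in rows and columns, so we may assume that $|V|\le|H|$. Each check gives one bound.
\begin{itemize}
\item By (a), there are at most $pN$ defects.
\item If $x\in H\sd L$, then at least half of the vertices on its horizontal line disagree with $x$ on membership in $H$. So (b) gives $|H\sd L|\le2pN$.
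\item By (c), $|V|^2\le|H||V|\le pN^2$.
\end{itemize}
Thus $|B|\le6p\,mn$ and $|V|\le2\sqrt p\,mn$. Run Algorithm~\ref{alg:stab} with $k=\lceil100/\eps\rceil\le101/\eps$. By Claims~\ref{clm:stable} and~\ref{clm:cost}, it outputs a stable configuration, and the fraction of modified cells is at most
\[
\frac{26}{k}+1560\,kp+2\sqrt p\;\le\;0.26\,\eps+0.16\,\eps+0.002\,\eps\;<\;\eps .
\]
This contradicts the assumption on $\sigma$.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} prove Proposition~\ref{prop:basic}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:test} independently $\lceil2\cdot10^6/\eps^2\rceil$ times, and reject if any run rejects. This takes $O(1/\eps^2)$ non-adaptive queries. A stable configuration is always accepted, while a configuration that is $\eps$-far from being stable is accepted with probability at most $e^{-2}<1/3$.
\end{proof}

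\end{document}
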